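\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\tmod}{{\tau_{\mathrm{mod}}}}
\newcommand{\Flag}{\mathrm{Flag}(\tmod)}
\newcommand{\di}{\partial_\infty}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the combination theorem for Anosov subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

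\begin{document}
\maketitle

\begin{abstract}
We prove the Dey--Kapovich--Leeb combination theorem by elementary linear algebra, using the fact that Anosov subgroups are detected by almost multiplicativity of an operator norm along geodesics.
\end{abstract}

\tableofcontents

\section{Introduction}

A combination theorem gives conditions under which several discrete groups generate a discrete group of the same kind, with no unexpected relations. The first such theorems, due to Klein and Maskit, concern Kleinian groups. A typical later result is that two geometrically finite groups of isometries of $\mathbb{H}^n$ with disjoint limit sets have finite index subgroups which generate a geometrically finite free product; see Baker and Cooper \cite{BC08}.

In higher rank, the role of convex cocompact groups is played by the Anosov subgroups of Labourie \cite{Lab06} and Guichard--Wienhard \cite{GW12}. Let $G$ be a semisimple Lie group as in section \ref{sec:flags}, and let $P$ be any proper parabolic subgroup which is conjugate to its opposite. Two $P$-Anosov subgroups are \emph{antipodal} if each limit flag of one is antipodal to each limit flag of the other. Our purpose is to give a short proof of the following result of Dey, Kapovich and Leeb.

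\begin{thm}[Combination theorem, {\cite[Theorems 1.3 and 5.1]{DKL19}}]\label{thm:intro}
Any pairwise antipodal, residually finite $P$-Anosov subgroups $\Gamma_1,\dots,\Gamma_n$ of $G$ have finite index subgroups $\Gamma_i'<\Gamma_i$ for which the natural homomorphism $\Gamma_1'*\dots*\Gamma_n'\to G$ is injective and has $P$-Anosov image.
\end{thm}

The same argument proves the quantitative form \cite[Theorem 5.2]{DKL19}, in which one does not pass to subgroups (Theorem \ref{thm:general}).

\medskip
We know of three earlier routes to Theorem \ref{thm:intro}. The original one combines angle estimates in the symmetric space, the local-to-global principle for Morse quasigeodesics \cite{KLP14}, and a replacement lemma which draws on the higher rank Morse lemma \cite{KLP18}. Dey and Kapovich \cite{DK23} deduce the theorem from a stronger ping-pong theorem, whose proof studies nested subsets of flag manifolds and the Gromov boundary of a free product. The route closest to ours is through the work of Tsouvalas and Weisman \cite{TW24}, who bound the singular value gap of a reduced word in terms of those of its letters. To pass from such a bound to the Anosov property, one uses the theorem that exponential growth of the gap characterizes Anosov subgroups. That theorem comes from the Morse lemma \cite{KLP18} or from the theory of dominated splittings \cite{BPS19}. For further combination theorems, see \cite{DGK24,DT25}.

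\medskip
The proof below uses none of these results. The idea is to carry a different property from the factors to the free product, namely the inequality
\begin{equation}\label{eq:intro}
\|gh\|\ge c\,\|g\|\,\|h\| \qquad\text{whenever } |gh|=|g|+|h|.
\end{equation}
Here $\|\cdot\|$ is the operator norm in the Pl\"ucker representation and $|\cdot|$ is the word length. Cutting a geodesic of a free product in two splits at most one letter, so \eqref{eq:intro} is inherited after a one-line computation. On the other hand, \eqref{eq:intro} yields the boundary map and its antipodality directly, as soon as the singular value gap diverges. No rate of divergence is needed, and neither is a description of the boundary of a free product. From the theory of Anosov subgroups we take only the definition, in the form used in \cite{DK23}.

\medskip
Several ingredients are borrowed. Passing to a linear representation is a standard device \cite{GW12,GGKW17}. The estimates of section \ref{sec:estimates} are variants of those in \cite[Appendix A]{BPS19} and \cite{TW24}; they belong to the same family as Benoist's estimates \cite{Ben97} and the avalanche principle \cite{GS01,DuK15}. It is well known that Anosov subgroups satisfy \eqref{eq:intro}, which is a linear counterpart of the description of Morse quasigeodesics by Finsler geodesics in \cite{KLP17}. A related criterion, and the construction of boundary maps from the Cartan decomposition, appear in \cite[Theorems 1.1 and 1.3]{GGKW17}. For semigroups of $2\times2$ matrices, almost multiplicativity is related to domination in \cite{BKM20}. What we add is the direct proof of the criterion (Theorem \ref{thm:criterion}) and its use for free products. We include proofs of the borrowed estimates.

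\subsection*{Organization of this paper}
Section \ref{sec:background} contains the definitions and translates them into linear algebra. Section \ref{sec:estimates} estimates products of elements of $G$. Section \ref{sec:condition} characterizes Anosov subgroups by \eqref{eq:intro}, and section \ref{sec:combination} derives the combination theorem.

\subsection*{Notations}
\begin{itemize}
\item $g^+,g^-$ = the flags given by a Cartan decomposition of $g$ (section \ref{sec:flags})
\item $\delta(g)$ = second singular value of $g$ divided by the first (section \ref{sec:flags} and Lemma \ref{lem:rankone})
\item $d$, $\omega$ = distance and degree of antipodality of two flags (section \ref{sec:plucker})
\item $\kappa(g,h)=\|gh\|/(\|g\|\,\|h\|)$ (section \ref{sec:two})
\end{itemize}

\section{Geometric background}\label{sec:background}

We freely use basic facts about semisimple groups \cite{Ebe96,Kna02} and hyperbolic groups \cite{BH99}.

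\subsection{Flags and the Cartan decomposition}\label{sec:flags}

As in \cite{DKL19}, $G$ is a semisimple Lie group with finite center, no compact factors and finitely many components, which preserves the types of simplices in the Tits building of its symmetric space $X$. The last condition is automatic for connected $G$.

Fix any point $x\in X$, with stabilizer $K$ and Cartan involution $\vartheta$ of the Lie algebra $\fg$. Choose a Cartan subspace $\fa$ with $\vartheta|_\fa=-1$ and a closed Weyl chamber $\Delta\subset\fa$. Let $w_0\in K$ represent the longest element of the Weyl group, and let $\iota=-w_0$ be the opposition involution. After conjugation, $P$ is the stabilizer of an $\iota$-invariant face $\tmod$ of $\di\Delta$. The points of $\Flag=G/P$ are called \emph{flags}; the identity component of $G$ acts transitively on them. Two flags are \emph{antipodal} if they are opposite in one, hence every, apartment containing both.

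Let $\Pi$ be the set of simple roots which do not vanish on $\tmod$. The nilradical $\fn$ of the Lie algebra $\fp$ of $P$ is the sum of the root spaces of those positive roots whose expansion involves an element of $\Pi$. The normalizer of $\fn$ is $P$, and $\fg=\vartheta\fn\oplus\fp$. Since $\Pi$ is $\iota$-invariant, $\Ad(w_0)\fn=\vartheta\fn$.

For each $g\in G$, fix a decomposition $g=ke^Hk'$ with $k,k'\in K$ and $H\in\Delta$, and put
\[
g^+=k\tmod,\qquad g^-=(k')^{-1}w_0\tmod,\qquad \delta(g)=\max_{\alpha\in\Pi}e^{-\alpha(H)}\in(0,1].
\]
The vector $H$ is determined by $g$. If $\delta(g)<1$, then so is $g^+$: it is the unique flag $\tau$ whose Weyl cone $V(x,\mathrm{st}(\tau))$ contains $gx$. From $g^{-1}=((k')^{-1}w_0)e^{\iota H}(kw_0)^{-1}$ we get
\begin{equation}\label{eq:inverse}
\delta(g^{-1})=\delta(g),\qquad\text{and}\qquad (g^{-1})^\pm=g^\mp\ \text{ if }\delta(g)<1.
\end{equation}

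\subsection{Anosov subgroups}

A sequence $(g_j)$ in $G$ \emph{flag-converges} to $\tau$ if $\delta(g_j)\to0$ and $g_j^+\to\tau$.

\begin{defn}[Anosov subgroups]\label{def:anosov}
A subgroup $\Gamma<G$ is \emph{$P$-Anosov} if it is word hyperbolic and there is a continuous equivariant map $\beta:\di\Gamma\to\Flag$ such that
\begin{enumerate}
\item every sequence in $\Gamma$ converging to a point $\zeta\in\di\Gamma$ flag-converges to $\beta(\zeta)$;
\item $\beta(\zeta)$ and $\beta(\zeta')$ are antipodal whenever $\zeta\ne\zeta'$.
\end{enumerate}
The compact set $\beta(\di\Gamma)$ is the \emph{limit set} of $\Gamma$.
\end{defn}

This is the formulation of the Anosov condition called \emph{$\tmod$-asymptotically embedded}. It defines the same class of subgroups as the original definition and as the $\tmod$-Morse condition used in \cite{DKL19}; see \cite[Theorem 1.1, Remark 1.2(ii) and section 5.11]{KLP17}.

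Since $\Gamma\cup\di\Gamma$ is compact, the first condition implies that $\delta(\g)\to0$, and that $\g^+$ approaches the limit set, as $\g$ leaves finite subsets of $\Gamma$. In particular, $\Gamma$ is discrete. A finite index subgroup of $\Gamma$ has the same Gromov boundary, so it is also $P$-Anosov.

\subsection{The Pl\"ucker representation}\label{sec:plucker}

Let $m=\dim\fn$. Extend $\vartheta$, the Killing form $B$ and the inner product $-B(\vartheta\,\cdot,\cdot)$ from $\fg$ to $\bigwedge^m\fg$. On this space $B$ is symmetric and $G$-invariant, $K$ and $\vartheta$ act orthogonally, $\fa$ acts by self-adjoint operators, and $B(\vartheta u,v)=(-1)^m\langle u,v\rangle$. In particular, $|B(u,v)|\le\|u\|\,\|v\|$.

For a flag $\tau=g\tmod$, let $\fn_\tau=\Ad(g)\fn$ and let $v_\tau$ be a unit vector in the line $\bigwedge^m\fn_\tau$. The span $E$ of all the $v_\tau$ is $G$-invariant, and $\tau\mapsto\R v_\tau$ embeds $\Flag$ equivariantly in the projective space of $E$. We write $\|g\|$ for the operator norm of $g$ on $E$, and $\hat g$ for the operator $g/\|g\|$. Put
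\[
d(\tau,\tau')=\mathrm{dist}(v_\tau,\R v_{\tau'}),\qquad \omega(\tau,\tau')=|B(v_\tau,v_{\tau'})|.
\]
Thus $d$ is the sine of the angle between two lines, and is a metric inducing the topology of $\Flag$.

\begin{lem}\label{lem:omega}
The function $\omega$ is $1$-Lipschitz in each variable, and $\omega(\tau,\tau')>0$ if and only if $\tau$ and $\tau'$ are antipodal.
\end{lem}

\begin{proof}
For the first assertion, write $v_\tau=tv_{\tau'}+u$ with $|t|\le1$ and $\|u\|=d(\tau,\tau')$. This gives $\omega(\tau,\cdot)\le\omega(\tau',\cdot)+d(\tau,\tau')$.

Next, $B(v_\tau,v_{\tau'})$ is the determinant of the Killing pairing of $\fn_\tau$ with $\fn_{\tau'}$. In the root decomposition given by an apartment containing both flags, $\fn_\tau$ and $\fn_{\tau'}$ are sums of root spaces. The Killing form pairs $\fg_\alpha$ perfectly with $\fg_{-\alpha}$ and trivially with the other root spaces. So the determinant is nonzero exactly when the roots of $\fn_{\tau'}$ are the negatives of those of $\fn_\tau$, that is, when $\tau'$ is opposite to $\tau$.
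\end{proof}

\begin{lem}\label{lem:rankone}
For every $g\in G$, the two largest singular values of $\hat g$ are $1$ and $\delta(g)$, and $\hat g$ maps some unit vector to $v_{g^+}$. Moreover, $\hat g=\pi_g+r_g$, where
\[
\pi_g=\pm B(v_{g^-},\cdot)\,v_{g^+},\qquad r_g(E)\perp v_{g^+},\qquad \|r_g\|=\delta(g).
\]
\end{lem}

\begin{proof}
Let $v_0=v_\tmod$, and let $\chi$ be its $\fa$-weight. As $\fp$ preserves $\R v_0$, the Poincar\'e--Birkhoff--Witt theorem gives $E=U(\fg)v_0=U(\vartheta\fn)v_0$. Hence every weight of $v_0^\perp\subset E$ is obtained from some $\chi-\alpha$, $\alpha\in\Pi$, by subtracting a possibly empty sum of positive roots. Each such $\chi-\alpha$ occurs, because $\fg_{-\alpha}\not\subset\fp$ does not annihilate $v_0$.

Now let $g=ke^Hk'$. By the above, the self-adjoint operator $e^{-\chi(H)}e^H$ fixes $v_0$ and has norm $\delta(g)$ on $v_0^\perp$. Composing it with $k$ and $k'$ gives all the assertions, with $\pi_gv=\langle v_0,k'v\rangle\,kv_0$. Indeed, $kv_0=\pm v_{g^+}$, and $\vartheta v_0=\pm w_0v_0$ implies $\langle v_0,k'v\rangle=\pm B(w_0v_0,k'v)=\pm B(v_{g^-},v)$.
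\end{proof}

\section{Norm estimates}\label{sec:estimates}

\subsection{Products of two elements}\label{sec:two}

For $g,h\in G$, let
\[
\kappa(g,h)=\frac{\|gh\|}{\|g\|\,\|h\|}=\|\hat g\hat h\|\in(0,1].
\]
Submultiplicativity of the norm shows that, for all $g,s\in G$,
\begin{equation}\label{eq:bounded}
\kappa(g,s),\ \kappa(s,g)\ \ge\ \big(\|s\|\,\|s^{-1}\|\big)^{-1}.
\end{equation}

\begin{lem}
For all $g,h\in G$, with $\kappa=\kappa(g,h)$, we have
\begin{gather}
\omega(g^-,h^+)\le\kappa\le\omega(g^-,h^+)+\delta(g)+\delta(h),\label{eq:norm}\\
d\big((gh)^+,g^+\big)\le\delta(g)/\kappa,\qquad d\big((gh)^+,g\cdot h^+\big)\le\delta(h)/\kappa,\label{eq:flag}\\
\delta(gh)\le\delta(g)\delta(h)/\kappa^2.\label{eq:gap}
\end{gather}
\end{lem}

\begin{proof}
We use Lemma \ref{lem:rankone} throughout. First, $\kappa\ge\|\hat gv_{h^+}\|\ge\|\pi_gv_{h^+}\|=\omega(g^-,h^+)$. The upper bound in \eqref{eq:norm} follows from $\hat g\hat h=\pi_g\pi_h+r_g\hat h+\pi_gr_h$. Next, there is a unit vector $u$ with
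\[
\kappa\,v_{(gh)^+}=\hat g\hat hu=\pi_g\hat hu+r_g\hat hu=\hat g\pi_hu+\hat gr_hu.
\]
So this vector lies within $\delta(g)$ of the line $\R v_{g^+}$ and within $\delta(h)$ of the line $\R gv_{h^+}$, which is \eqref{eq:flag}. Finally, $\kappa^2\delta(gh)=\|{\wedge^2}(\hat g\hat h)\|\le\|{\wedge^2}\hat g\|\,\|{\wedge^2}\hat h\|=\delta(g)\delta(h)$.
\end{proof}

\subsection{Long products}

Let $0<\e<1$. We call a sequence $g_1,\dots,g_l$ in $G$, $l\ge1$, an \emph{$\e$-chain} if $\delta(g_j)\le\e^2$ for all $j$ and $\omega(g_j^-,g_{j+1}^+)\ge3\e$ for all $j<l$.

\begin{prop}\label{prop:chain}
Every $\e$-chain satisfies
\begin{enumerate}
\item $\delta(g_1\cdots g_l)\le4^{1-l}\min_j\delta(g_j)$;
\item $\kappa(g_1\cdots g_j,\ g_{j+1}\cdots g_l)\ge\e$ for $0\le j\le l$.
\end{enumerate}
\end{prop}

\begin{proof}
We show by induction on $l$ that
\begin{equation}\label{eq:induction}
d\big((g_1\cdots g_l)^+,g_1^+\big)\le\e,\qquad \delta(g_1\cdots g_l)\le(4\e^2)^{1-l}\delta(g_1)\cdots\delta(g_l).
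\end{equation}
This is trivial for $l=1$. For $l>1$, let $h=g_2\cdots g_l$. Then $d(h^+,g_2^+)\le\e$ by induction, so $\kappa(g_1,h)\ge\omega(g_1^-,h^+)\ge2\e$. Now \eqref{eq:flag} and \eqref{eq:gap} give \eqref{eq:induction}. Part 1 follows by bounding all but one of the $\delta(g_j)$ by $\e^2$.

In part 2, $\kappa=1$ if $j=0$ or $j=l$. Otherwise, let $g=g_1\cdots g_j$ and $h=g_{j+1}\cdots g_l$. By \eqref{eq:inverse}, the sequence $g_j^{-1},\dots,g_1^{-1}$ is also an $\e$-chain, and $g^-=(g^{-1})^+$ since $\delta(g)<1$. Hence \eqref{eq:induction} gives $d(g^-,g_j^-)\le\e$ and $d(h^+,g_{j+1}^+)\le\e$. Therefore $\kappa(g,h)\ge\omega(g^-,h^+)\ge\e$.
\end{proof}

\section{Multiplicativity condition}\label{sec:condition}

Let $\Gamma<G$ be word hyperbolic, with word length $|\cdot|$ for a finite symmetric generating set. Write $(\g|\g')=\frac12(|\g|+|\g'|-|\g^{-1}\g'|)$ for the Gromov product. If two sequences $(\g_i)$ and $(\g_j')$ converge to the same point of $\di\Gamma$, then $(\g_i|\g_j')\to\infty$ as $i,j\to\infty$.

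\begin{thm}[Anosov criterion]\label{thm:criterion}
The subgroup $\Gamma$ is $P$-Anosov if and only if both of the following hold.
\begin{enumerate}
\item[\textup{(R)}] $\delta(\g)\to0$ as $|\g|\to\infty$.
\item[\textup{(M)}] There is $c>0$ such that $\kappa(a,b)\ge c$ for all $a,b\in\Gamma$ with $|ab|=|a|+|b|$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma$ be $P$-Anosov. We have already noted (R). If (M) fails, there are $a_j,b_j\in\Gamma$ with $(a_j^{-1}|b_j)=0$ and $\kappa(a_j,b_j)\to0$. By \eqref{eq:bounded}, both $|a_j|$ and $|b_j|$ tend to infinity. After extraction, $a_j^{-1}\to\zeta$ and $b_j\to\zeta'$, where $\zeta\ne\zeta'$ because the Gromov products vanish. Then \eqref{eq:inverse} and \eqref{eq:norm} give the contradiction
\[
\kappa(a_j,b_j)\ge\omega(a_j^-,b_j^+)\longrightarrow\omega\big(\beta(\zeta),\beta(\zeta')\big)>0.
\]

\medskip
Conversely, assume (R) and (M). Since triangles in the Cayley graph are thin, there is a constant $D$ with the following property. If $(\g|\g')\ge N$ for an integer $N\ge0$, then the vertices $a,a'$ at distance $N$ from $1$ on geodesics from $1$ to $\g,\g'$ satisfy $|a^{-1}a'|\le D$. By \eqref{eq:bounded}, we may decrease $c$ so that $\kappa(\cdot,s)\ge c$ whenever $|s|\le D$. Three applications of the first inequality in \eqref{eq:flag} now give
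\[
d\big(\g^+,(\g')^+\big)\le d(\g^+,a^+)+d\big(a^+,(a')^+\big)+d\big((a')^+,(\g')^+\big)\le\frac3c\,\max_{|b|=N}\delta(b).
\]
By (R), the right side tends to $0$ as $N\to\infty$. Consequently, if $\g_j\to\zeta\in\di\Gamma$, then $(\g_j^+)$ is a Cauchy sequence whose limit depends only on $\zeta$. Call this limit $\beta(\zeta)$. Then the first condition of Definition \ref{def:anosov} holds.

The map $\beta$ is continuous. Indeed, given $\zeta_j\to\zeta$, choose $\g_j\in\Gamma$ so close to $\zeta_j$ that $\g_j\to\zeta$ and $d(\g_j^+,\beta(\zeta_j))\to0$; then $\beta(\zeta_j)\to\beta(\zeta)$. It is equivariant because, for $s\in\Gamma$ and $\g_j\to\zeta$, we have $d((s\g_j)^+,s\cdot\g_j^+)\to0$ by \eqref{eq:bounded} and the second inequality in \eqref{eq:flag}.

Finally, join two distinct points $\zeta,\zeta'\in\di\Gamma$ by a geodesic line. By equivariance, we may assume that it passes through $1$. Take vertices $a_j\to\zeta$ and $b_j\to\zeta'$ on its two halves. For large $j$, (M), \eqref{eq:norm} and \eqref{eq:inverse} give
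\[
c\le\kappa(a_j^{-1},b_j)\le\omega(a_j^+,b_j^+)+\delta(a_j)+\delta(b_j).
\]
In the limit, $\omega(\beta(\zeta),\beta(\zeta'))\ge c$. So these two flags are antipodal, by Lemma \ref{lem:omega}.
\end{proof}

\section{The combination theorem}\label{sec:combination}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Let $\Lambda_i$ be the limit set of $\Gamma_i$. By Lemma \ref{lem:omega} and compactness, there is $\e\in(0,1)$ such that $\omega\ge5\e$ on $\Lambda_i\times\Lambda_j$ for all $i\ne j$. All but finitely many $\g\in\Gamma_i$ satisfy $\delta(\g)\le\e^2$ and $d(\g^+,\Lambda_i)\le\e$. By residual finiteness, some finite index subgroup $\Gamma_i'<\Gamma_i$ contains none of the nontrivial exceptions. Then, for all nontrivial $\g_i\in\Gamma_i'$ and $\g_j\in\Gamma_j'$,
\begin{equation}\label{eq:hyp}
\delta(\g_i)\le\e^2,\qquad\text{and}\qquad\omega(\g_i^+,\g_j^+)\ge3\e\ \text{ if }i\ne j.
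\end{equation}
It remains to prove the following.

\begin{claim}
If $P$-Anosov subgroups $\Gamma_1',\dots,\Gamma_n'$ satisfy \eqref{eq:hyp} for some $\e\in(0,1)$, then the natural homomorphism $\Gamma_1'*\dots*\Gamma_n'\to G$ is injective and its image $\Gamma$ is $P$-Anosov.
\end{claim}

A \emph{reduced word} is a product $g_1\cdots g_l$ of nontrivial elements of the factors, called its \emph{letters}, in which consecutive letters come from different factors. Since $g_j^-=(g_j^{-1})^+$, condition \eqref{eq:hyp} implies that the letters of a nonempty reduced word form an $\e$-chain. By Proposition \ref{prop:chain},
\begin{equation}\label{eq:word}
\delta(g_1\cdots g_l)\le4^{1-l}\min_j\delta(g_j)<1.
\end{equation}
As $\delta(1)=1$, the homomorphism is injective. Thus $\Gamma$ is a free product of hyperbolic groups, and so is hyperbolic. We generate it by the union of finite symmetric generating sets of the factors. The length of a reduced word is then the sum of the lengths of its letters in their factors. We check the two conditions of Theorem \ref{thm:criterion}, knowing that each factor satisfies them.

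\medskip
\emph{Condition} (R). Fix $t>0$. If a reduced word has $\delta\ge t$, then \eqref{eq:word} bounds its number of letters and shows that each letter has $\delta\ge t$. There are finitely many such letters, hence finitely many such words.

\medskip
\emph{Condition} (M). Let $c\le1$ be a constant for which (M) holds in every factor. Let $g,h\in\Gamma$ satisfy $|gh|=|g|+|h|$; we may assume that both are nontrivial. Write $g=pa$ and $h=bq$, where $a$ is the last letter of $g$ and $b$ is the first letter of $h$. If $a$ and $b$ lie in different factors, then $\kappa(g,h)\ge\e$ by Proposition \ref{prop:chain}.

Suppose that they lie in the same factor. From
\[
|p|+|a|+|b|+|q|=|gh|\le|p|+|ab|+|q|
\]
we get $|ab|=|a|+|b|$. In particular $ab\ne1$, so $p(ab)q$ is a reduced word with $ab$ as one letter. Apply part 2 of Proposition \ref{prop:chain} to $p(ab)q$ and to $(ab)q$, and then (M) in the factor:
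\[
\|gh\|\ \ge\ \e^2\,\|p\|\,\|ab\|\,\|q\|\ \ge\ \e^2c\,\|p\|\,\|a\|\,\|b\|\,\|q\|\ \ge\ \e^2c\,\|g\|\,\|h\|.
\]
So (M) holds in $\Gamma$ with constant $\e^2c$. This proves the claim and the theorem.
\end{proof}

\begin{rem}
Finitely generated linear groups are residually finite, by Mal'cev's theorem. As observed in \cite{DKL19}, the residual finiteness hypothesis is therefore automatic when each $\Gamma_i$ meets the kernel of $\Ad$ trivially. For connected $G$, this kernel is the center.
\end{rem}

\medskip
Condition \eqref{eq:hyp} does not involve the hyperbolicity or multiplicativity constants of the factors. For this reason the claim also contains the quantitative form of the theorem. Let $\Theta$ be a compact set of unit vectors in $\Delta$ on which all roots in $\Pi$ are positive. For $g=ke^Hk'$, the segment from $x$ to $gx$ is \emph{$\Theta$-regular} if $H$ is a positive multiple of a vector in $\Theta$.

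\begin{thm}[{\cite[Theorem 5.2]{DKL19}}]\label{thm:general}
Let $A\subset\Flag^n$ be a compact set of $n$-tuples of pairwise antipodal flags. There is $S=S(A,\Theta,x)$ with the following property. Let $\Gamma_1,\dots,\Gamma_n$ be nontrivial $P$-Anosov subgroups such that, for every choice of nontrivial elements $\g_i\in\Gamma_i$,
\begin{enumerate}
\item[a.] each segment from $x$ to $\g_ix$ is $\Theta$-regular and has length at least $S$;
\item[b.] $(\g_1^+,\dots,\g_n^+)\in A$.
\end{enumerate}
Then the natural homomorphism $\Gamma_1*\dots*\Gamma_n\to G$ is injective and has $P$-Anosov image.
\end{thm}

\begin{proof}
Choose $\e\in(0,1)$ with $\omega(\tau_i,\tau_j)\ge3\e$ for all $(\tau_1,\dots,\tau_n)\in A$ and $i\ne j$. By compactness of $\Theta$, there is $\lambda=\lambda(\Theta)>0$ such that condition a implies $\delta(\g_i)\le e^{-\lambda S}$. For $S=2\lambda^{-1}\log(1/\e)$, the groups $\Gamma_i$ satisfy \eqref{eq:hyp}, and the claim applies.
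\end{proof}

\begin{rem}
The argument needs each letter to have small $\delta$. It does not reprove the ping-pong theorem of \cite{DK23}, which settles the conjecture at the end of \cite{DKL19} and makes no such assumption.
\end{rem}

\end{document}
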